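\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{\bf Example}

\newcommand{\s}{\Sigma}
\newcommand{\p}{\partial}
\newcommand{\N}{\mathbb{N}}
\newcommand{\pp}{\boldsymbol{P}}
\newcommand{\q}{\boldsymbol{Q}}
\newcommand{\E}{\boldsymbol{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\la}{\lambda}
\newcommand{\lh}{\underline{h}}
\newcommand{\eps}{\varepsilon}

\title[Optimal criteria on free semigroups]{Optimal criteria for the Poisson boundary of random walks on free semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the probability measures $\theta$ on $\N$ such that every random walk on a free semigroup with step lengths distributed according to $\theta$ has the space of infinite words as its Poisson boundary. They are exactly those for which $\liminf_n-\frac1n\log\theta^{\star n}(S_n)$ vanishes, where $S_n$ is the $\theta$--random walk. More precisely, this lower limit is the supremum, over all such walks, of the relative entropy of the Poisson boundary over the space of infinite words. We also show that the hypothesis of finite entropy on the step distribution $\mu$ can be weakened to $\sum_g\mu(g)\log(1+\log\frac1{\mu(g)})<\infty$, with no assumption on lengths.
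\end{abstract}

\maketitle

\section{Introduction}

The Poisson boundary of a random walk is the measure space which represents its bounded harmonic functions. It is trivial on abelian groups \cite{Bla55}, while for nearest neighbor walks on a free group Dynkin--Maljutov \cite{DM61} showed that it is the space of infinite reduced words. Kaimanovich--Vershik \cite{KV83} asked whether the latter description is valid for arbitrary step distributions. The entropy theory of \cite{KV83,Der80} led to a positive answer for measures with finite entropy and finite logarithmic moment \cite{Kai00}, and later for all measures with finite entropy \cite{CFFT}.

The most basic instance of the problem is that of a free semigroup $\s$. Here the walk $x_n=g_1\cdots g_n$ is a concatenation of independent words with a common law $\mu$. It converges to an infinite word $\xi\in\p\s$, whose law $\la$ is the \emph{hitting measure}, and one asks whether $(\p\s,\la)$ is the whole Poisson boundary. Forghani and Kaimanovich proved that this is so if $\mu$ has finite logarithmic moment (see \cite{For15,FT19}), and Forghani--Tiozzo \cite[Theorem 1.1]{FT19} proved that either finite entropy or finite logarithmic moment is enough. They deduced both cases from a criterion on the \emph{length distribution} of $\mu$, that is, the law $\theta$ of $|g_1|$: it suffices that $\theta$ have finite entropy \cite[Theorem 5.3]{FT19}.

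It was conjectured that no hypothesis is needed. This was disproved by Chawla--Frisch \cite[Remark 2.7]{CF25}, who obtained a counterexample by stopping the simple random walk at an inductively constructed random time (see \cite{Zha26} for subsequent work on such stopping rules). There remains the problem of finding the exact range of validity of the identification. In this paper we solve it in terms of the length distribution.

Throughout, $\s$ is a free semigroup of finite or countable rank at least $2$. Given a probability measure $\theta$ on $\N=\{0,1,\dots\}$, let $S_n$ be the random walk on $\N$ with step distribution $\theta$, and define the \emph{lower entropy}
$$
\lh(\theta):=\liminf_{n\to\infty}-\frac1n\log\theta^{\star n}(S_n)\in[0,\infty].
$$
By the Hewitt--Savage law, this is almost surely constant. It vanishes when $\theta$ has finite entropy, and also for many measures of infinite entropy.

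\begin{theorem}\label{thm:iff}
For a probability measure $\theta\neq\delta_0$ on $\N$, the following are equivalent:
\begin{enumerate}
\item for every measure $\mu$ on $\s$ with length distribution $\theta$, the space $(\p\s,\la)$ is the Poisson boundary of $(\s,\mu)$;
\item $\lh(\theta)=0$.
\end{enumerate}
If $\theta(1)>0$, the equivalence also holds with \textup{(1)} restricted to generating measures.
\end{theorem}

No regularity is assumed on $\theta$, and $\theta(1)>0$ holds for every generating measure. Thus $\lh(\theta)=0$ is the weakest possible hypothesis on lengths.

We derive Theorem \ref{thm:iff} from an exact formula. Define the \emph{entropy gap} $\Delta(\mu)\in[0,\infty]$ as the mutual information between the first step and the Poisson boundary, conditioned on the limit word (Definition \ref{def:gap}). It is zero if and only if $(\p\s,\la)$ is the Poisson boundary.

\begin{theorem}\label{thm:var}
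For every probability measure $\theta\neq\delta_0$ on $\N$,
$$
\sup\big\{\Delta(\mu)\ :\ \mu\textup{ has length distribution }\theta\big\}=\lh(\theta).
$$
The supremum is approached by measures which charge every word whose length lies in the support of $\theta$, and whose hitting measure is a fixed Bernoulli measure \textup{(}the uniform one, in rank $2$\textup{)}.
\end{theorem}

The main point is the lower bound, for which the length distribution has to be matched exactly. As in \cite{CF25}, our measures are obtained by stopping a sequence of independent letters, but the stopping rule and its analysis are different. A long word decides its own length by inspecting its letters along a Sidon set. As a result, two walks which run along the same infinite word behave as independent $\theta$--walks, except when they start long words at the same place. A second moment estimate then gives the sharp constant.

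Our second criterion depends only on the masses $\mu(g)$, regardless of the words that carry them. For a non-negative random variable $Y$ with independent copies $Y_1,Y_2,\dots$, consider the almost sure constant
$$
\kappa(Y):=\liminf_{n\to\infty}\frac1n\log(1+Y_1+\dots+Y_n).
$$
Let $Z_\mu:=-\log\mu(g_1)$, so that the entropy of $\mu$ is the expectation of $Z_\mu$.

\begin{theorem}\label{thm:info}
Every measure $\mu\neq\delta_e$ on $\s$ satisfies $\Delta(\mu)\leq\kappa(Z_\mu)$. In particular, $(\p\s,\la)$ is the Poisson boundary whenever
\begin{equation}\label{eq:loglog}
\sum_g\mu(g)\log\Big(1+\log\frac1{\mu(g)}\Big)<\infty.
\end{equation}
Conversely, if $Y$ is a non-negative random variable and $0\leq a<\kappa(Y)$, then there is a generating measure $\mu$ on the free semigroup of rank $2$ such that $\pp(Z_\mu>t)\leq\pp(Y>t)$ for all large $t$, and $\Delta(\mu)>a$.
\end{theorem}

Hence the finite entropy hypothesis of \cite{FT19} can be relaxed by a full logarithm. The converse says that the bound is optimal among those given by an upper estimate on the tail of $Z_\mu$. Unlike in Theorem \ref{thm:var}, we do not prescribe the distribution exactly.

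Finally, fix a word $w\neq e$. Let $c_w(g)$ be the number of occurrences of $w$ as a subword of $g$, and let $\theta_w$ be the law of $c_w(g_1)$. By \cite[Theorem 1.2]{FT19}, the identification holds if $\mu$ is generating and $\theta_w$ has finite logarithmic moment. This criterion has an exact form as well.

\begin{theorem}\label{thm:w}
Suppose that $w\neq e$ is a subword of a product of elements of the support of $\mu$, as is the case when $\mu$ is generating. Then $\Delta(\mu)\leq\lh(\theta_w)$. Moreover, for each $w\neq e$ and each probability measure $\theta\neq\delta_0$ on $\N$, the supremum of $\Delta(\mu)$ over all measures with $\theta_w=\theta$, generating or not, equals $\lh(\theta)$.
\end{theorem}

We now give some examples. The values of $\lh$ are computed in Section~\ref{S:examples}.

\begin{example}\label{ex:power}
For $\beta>1$, let $\theta_\beta(k)$ be proportional to $1/(k\log^\beta(k+1))$ for $k\geq1$. Then $\lh(\theta_\beta)=0$ for $\beta\geq2$, and $\lh(\theta_\beta)=\infty$ for $\beta<2$. So the identification holds for all walks with length distribution $\theta_\beta$ if and only if $\beta\geq2$. For $\beta=2$, both the entropy and the logarithmic moment of $\theta_\beta$ are infinite.
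\end{example}

\begin{example}\label{ex:round}
The condition $\lh(\theta)=0$ cannot be read off the decay of the tail of $\theta$. Fix $\beta<2$, let $\theta'$ be obtained from $\theta_\beta$ by rounding each integer up to a power of $2$, and let $\theta=\frac12(\theta'+\theta_2)$. Then $\theta$ has infinite entropy, and its tail has the same order $(\log t)^{1-\beta}$ as that of $\theta_\beta$. However, $\lh(\theta)=0$.
\end{example}

\begin{example}
Let $h_1,h_2,\dots$ be \emph{any} sequence of distinct words, and set $\mu(h_k)=\theta_\beta(k)$ with $1<\beta\leq2$. Then $\mu$ has infinite entropy but satisfies \eqref{eq:loglog}, so its Poisson boundary is $(\p\s,\la)$. If, for large $k$, the word $h_k$ is the prefix of length $k$ of a fixed normal binary sequence, then the entropy of the length distribution and the logarithmic moments of all the $\theta_w$ are infinite, so none of the criteria of \cite{FT19} quoted above is satisfied.
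\end{example}

\subsection{Structure of the paper}
Section \ref{S:not} contains background and the elementary properties of $\lh$ and $\kappa$. In Section \ref{S:gap} we study the entropy gap and prove the upper bound in Theorem \ref{thm:var}. The stopping times are constructed in Section \ref{S:stop}, and the proofs of Theorems \ref{thm:iff} and \ref{thm:var} are completed in Section \ref{S:two}. Theorems \ref{thm:info} and \ref{thm:w} are proved in Sections \ref{S:info} and \ref{S:w}.

\section{Notation and background material}\label{S:not}

Let $W$ be the alphabet of $\s$, let $e$ be the empty word, and let $|g|$ be the length of $g$. We write $[x]\subseteq\p\s$ for the set of infinite words beginning with $x$, and $\xi|_k$ for the prefix of length $k$ of an infinite word $\xi$.

Measures $\mu$ on $\s$ are always probability measures different from $\delta_e$. We call $\mu$ \emph{generating} if its support generates $\s$ as a semigroup with identity, which amounts to saying that it charges every letter. This is not assumed unless stated. The increments $g_1,g_2,\dots$ are independent with law $\mu$, and we set $x_n=g_1\cdots g_n$ and $\F_n=\sigma(g_1,\dots,g_n)$. The shift $U$ on sequences of increments is measure preserving and ergodic. The limit word is $\xi=g_1g_2\cdots$.

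\subsection{Poisson boundary}
We may regard $(x_n)$ as a random walk on the free group over $W$, started at the identity. Let $(\Gamma,\nu)$ be its Poisson boundary with the harmonic measure, and let $\gamma\in\Gamma$ be the boundary point of the sample path. We use the following standard facts, which need no entropy or non-degeneracy assumption \cite{Der80,KV83,Kai92,Kai00}.

First, $\sigma(\gamma)$ coincides mod $0$ with the tail $\sigma$--algebra $\bigcap_n\sigma(x_n,x_{n+1},\dots)$. In particular, $\xi$ is a function of $\gamma$. To say that $(\p\s,\la)$ is the Poisson boundary means that $\sigma(\xi)=\sigma(\gamma)$ mod $0$.

Second, $\gamma=g_1\cdot(\gamma\circ U)$. Hence the law of $\gamma$ given $\F_n$ is $x_n\nu$, and for $h_1,\dots,h_n$ in the support of $\mu$ we have
\begin{equation}\label{eq:bayes}
\pp(g_1=h_1,\dots,g_n=h_n\mid\gamma)=\mu(h_1)\cdots\mu(h_n)\,\frac{d\,h_1\cdots h_n\nu}{d\nu}(\gamma).
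\end{equation}
The same holds with $(\xi,\la)$ in place of $(\gamma,\nu)$.

Third, random walks on abelian groups have trivial Poisson boundary. By the entropy criterion, it follows that $H(\theta^{\star n})=o(n)$ for every measure $\theta$ on $\N$ whose Shannon entropy $H(\theta)$ is finite.

\subsection{Lower entropy}
Let $X_1,X_2,\dots$ be independent with law $\theta$, and $S_n=X_1+\dots+X_n$. For $a>0$, the set
$$
B_n(\theta,a):=\{k\in\N:\theta^{\star n}(k)\geq e^{-an}\}
$$
has at most $e^{an}$ elements. If $a>\lh(\theta)$, then almost surely $S_n\in B_n(\theta,a)$ for infinitely many $n$.

\begin{lemma}\label{lem:elem}
The following hold.
\begin{enumerate}
\item If $B_n\subseteq\N$ satisfy $|B_n|\leq e^{an+o(n)}$, and $S_n\in B_n$ infinitely often with positive probability, then $\lh(\theta)\leq a$. In particular, $\lh(\theta)\leq\kappa(X_1)$.
\item If $H(\theta)<\infty$, then $\pp(S_n\in B_n(\theta,a))\to1$ for each $a>0$, and $\lh(\theta)=0$.
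\item If $X_1$ is uniform on $\{1,\dots,N\}$ conditionally on a random integer $N\geq1$, then $\lh(\theta)=\kappa(N)=\kappa(X_1)$. Every non-increasing measure on $\{1,2,\dots\}$ is of this form.
\item If $\liminf_{t\to\infty}\pp(Y>t)\log t<\infty$, then $\kappa(Y)=0$. This is the case if $\E\log(1+Y)<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $b>a$, the probabilities $\pp(S_n\in B_n\setminus B_n(\theta,b))\leq|B_n|e^{-bn}$ are summable. So $S_n\in B_n(\theta,b)$ infinitely often with positive probability, and $\lh(\theta)\leq b$. For the last claim, take $B_n=\N\cap[0,e^{an}]$ with $a>\kappa(X_1)$.

(2) By Markov's inequality, $\pp(S_n\notin B_n(\theta,a))\leq H(\theta^{\star n})/(an)\to0$. Now apply (1).

(3) Take independent copies $(X_i,N_i)$ of $(X_1,N)$, and put $M_n=\max_{i\leq n}N_i$. Given the $N_i$, each atom of $S_n$ has mass at most $1/M_n$. Thus, for $0<a<b<\kappa(N)$,
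$$
\pp\big(S_n\in B_n(\theta,a),\ M_n\geq e^{bn}\big)\leq e^{(a-b)n}.
$$
Since $M_n\geq e^{bn}$ eventually, the Borel--Cantelli lemma gives $\lh(\theta)\geq a$. Therefore $\kappa(X_1)\leq\kappa(N)\leq\lh(\theta)\leq\kappa(X_1)$. For a non-increasing $\theta$, take $\pp(N=k)=k(\theta(k)-\theta(k+1))$.

(4) Suppose $\pp(Y>t_k)\leq C/\log t_k$ with $t_k\to\infty$. Fix $a>0$ and set $n_k=\lceil a^{-1}\log t_k\rceil$. The event $\{\max_{i\leq n_k}Y_i\leq e^{an_k}\}$ has probability at least $e^{-C/a}-o(1)$. Hence it occurs for infinitely many $k$ with positive probability, and $\kappa(Y)\leq a$. The last claim is Markov's inequality.
\end{proof}

\subsection{Computations of lower entropy}\label{S:examples}
The measure $\theta_\beta$ of Example \ref{ex:power} is non-increasing, with tail of order $(\log t)^{1-\beta}$. For $\beta\geq2$, parts (1) and (4) of the lemma give $\lh(\theta_\beta)=0$. For $\beta<2$ and any $a>0$, we have $\pp(\max_{i\leq n}X_i\leq e^{an})\leq\exp(-c_an^{2-\beta})$ with $c_a>0$. This is summable, so $\lh(\theta_\beta)=\kappa(X_1)=\infty$.

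In Example \ref{ex:round}, $\theta'(2^j)$ has order $j^{-\beta}$, so $\theta'$ has finite entropy. Write $S_n=S_n^{(1)}+S_n^{(2)}$, separating the steps drawn from $\theta'$ from those drawn from $\theta_2$, and fix $a>0$. By (2), $S^{(1)}_n$ lies in a deterministic set of size at most $e^{an}$ with probability tending to $1$. Moreover, $S_n^{(2)}\leq ne^{an}$ with probability bounded away from $0$. By (1), $\lh(\theta)\leq2a$, whence $\lh(\theta)=0$.

Every $c\in(0,\infty)$ is also a value of $\lh$. Take $\theta$ non-increasing with $\pp(X_1>t)\sim c\log\log\log t/\log t$, and let $M_n=\max_{i\leq n}X_i$. If $0<a<c$, choose $1<\rho<c/a$ and $n_k=\lfloor\rho^k\rfloor$. Then $\pp(M_{n_k}\leq e^{an_{k+1}})=k^{-c/(a\rho)+o(1)}$ is summable, so $\kappa(X_1)\geq a$. If $a>c$, take $n_k=(k!)^2$. The independent events $\{\max_{n_{k-1}<i\leq n_k}X_i\leq e^{an_k}\}$ have probabilities $k^{-c/a+o(1)}$, so infinitely many of them occur, while $\pp(M_{n_{k-1}}>e^{an_k})=O(k^{-2}\log k)$ is summable. Thus $\kappa(X_1)\leq a$, and $\lh(\theta)=c$ by (3).

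\section{Conditional random walks and the entropy gap}\label{S:gap}

Denote the conditional distributions of the $n^{th}$ position by
$$
p_n^\gamma(x):=\pp(x_n=x\mid\gamma),\qquad p_n^\xi(x):=\pp(x_n=x\mid\xi).
$$
The ratio $R:=p_1^\gamma(x_1)/p_1^\xi(x_1)$ lies almost surely in $(0,\infty)$. Since $\xi$ is a function of $\gamma$,
\begin{equation}\label{eq:inverse}
\E(1/R)=\E\sum_{x:\,p_1^\gamma(x)>0}p_1^\xi(x)\leq1.
\end{equation}
In particular, the negative part of $\log R$ is integrable.

\begin{definition}\label{def:gap}
The \emph{entropy gap} of $\mu$ is $\Delta(\mu):=\E\log R$.
\end{definition}

When the Furstenberg entropy of $(\p\s,\la)$ is finite, $\Delta(\mu)$ is the difference between the Furstenberg entropies of $(\Gamma,\nu)$ and $(\p\s,\la)$. The next two lemmas adapt the conditional entropy criterion of Kaimanovich \cite{Kai00} (see also Lyons--Peres \cite{LP21}). Working with the ratio $R$ makes a finite entropy assumption unnecessary.

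\begin{lemma}\label{lem:gap}
We have $\Delta(\mu)\geq0$, with equality if and only if $(\p\s,\la)$ is the Poisson boundary. Moreover, almost surely,
\begin{equation}\label{eq:decay}
\liminf_{n\to\infty}-\frac1n\log p_n^\xi(x_n)\geq\Delta(\mu).
\end{equation}
\end{lemma}

\begin{proof}
By the chain rule for Radon--Nikodym derivatives,
$$
\frac{dx_n\nu}{d\nu}(\gamma)=\prod_{i=1}^n\frac{dg_i\nu}{d\nu}(\gamma\circ U^{i-1})
$$
almost surely, and likewise for $\la$. Together with \eqref{eq:bayes}, this gives
\begin{equation}\label{eq:cocycle}
\frac{p_n^\gamma(x_n)}{p_n^\xi(x_n)}=\frac{dx_n\nu}{d\nu}(\gamma)\Big/\frac{dx_n\la}{d\la}(\xi)=\prod_{i=0}^{n-1}R\circ U^i.
\end{equation}
As $p_n^\gamma\leq1$, the inequality \eqref{eq:decay} follows from the ergodic theorem, which applies even if $\E\log R=+\infty$.

By \eqref{eq:inverse} and Jensen's inequality, $\Delta(\mu)\geq0$, with equality if and only if $R=1$ almost surely. This clearly holds if $\sigma(\xi)=\sigma(\gamma)$. Conversely, let $R=1$. By \eqref{eq:bayes} and \eqref{eq:cocycle}, the conditional laws of $(g_1,\dots,g_n)$ given $\gamma$ and given $\xi$ almost surely agree on the support of the former, so they are equal. This is true for all $n$, hence $\pp(A\mid\gamma)=\pp(A\mid\xi)$ for every event $A$. Taking $A\in\sigma(\gamma)$, we see that $A\in\sigma(\xi)$ mod $0$.
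\end{proof}

\begin{lemma}\label{lem:count}
Let $A_n(\xi)\subseteq\s$ be sets depending measurably on $\xi$, with $|A_n(\xi)|\leq e^{an+o(n)}$ uniformly in $\xi$. Suppose that there are $c>0$ and events $E_n\in\F_n$, infinitely many of which occur almost surely, such that
$$
\pp(x_n\in A_n(\xi)\mid\F_n)\geq c\quad\text{on }E_n.
$$
Then $\Delta(\mu)\leq a$.
\end{lemma}

\begin{proof}
By stopping at the first $n\geq n_0$ at which $E_n$ occurs, we see that $x_n\in A_n(\xi)$ for some $n\geq n_0$ with probability at least $c$. As $n_0$ is arbitrary, $x_n\in A_n(\xi)$ infinitely often with probability at least $c$.

Suppose that $a<b<\Delta(\mu)$. Conditioning on $\xi$ gives
$$
\pp\big(x_n\in A_n(\xi),\ p_n^\xi(x_n)\leq e^{-bn}\big)\leq e^{(a-b)n+o(n)},
$$
which is summable. By \eqref{eq:decay}, almost surely $p_n^\xi(x_n)\leq e^{-bn}$ for large $n$. So almost surely $x_n\in A_n(\xi)$ only finitely often, a contradiction.
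\end{proof}

This already yields the upper bound in Theorem \ref{thm:var}. As in \cite{FT19}, we use that a prefix of $\xi$ is determined by its length.

\begin{proposition}\label{pro:upper}
If $\mu$ has length distribution $\theta$, then $\Delta(\mu)\leq\lh(\theta)$.
\end{proposition}

\begin{proof}
For $a>\lh(\theta)$, apply Lemma \ref{lem:count} with $E_n=\{|x_n|\in B_n(\theta,a)\}$, $A_n(\xi)=\{\xi|_k:k\in B_n(\theta,a)\}$ and $c=1$.
\end{proof}

For the lower bound we use the conditional Shannon entropies
$$
H_n:=H(x_n\mid\xi)=-\E\log p_n^\xi(x_n).
$$
The following is the relative form of a computation from \cite{KV83,Der80}; compare \cite{KS12}.

\begin{lemma}\label{lem:rate}
If $H_1<\infty$, then $H_n/n\to\Delta(\mu)$.
\end{lemma}

\begin{proof}
The pairs $(x_1,\xi)$ and $(g_1,\xi\circ U)$ determine each other, and $g_1$ is independent of the later increments. Hence $H(x_n\mid x_1,\xi)=H_{n-1}$. Expanding $H(x_1,x_n\mid\xi)$ in two ways, we get
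$$
H_1+H_{n-1}=H_n+H(x_1\mid x_n,\xi),
$$
and by induction all terms are finite. Let $\mathcal T_n=\sigma(x_n,x_{n+1},\dots)$. Since $\sigma(x_n)\subseteq\sigma(x_n,\xi)\subseteq\mathcal T_n$, the Markov property gives $H(x_1\mid x_n,\xi)=H(x_1\mid\mathcal T_n)$. This is at most $H(x_1\mid\gamma)$, and it converges to $H(x_1\mid\gamma)$ by reverse martingale convergence and Fatou's lemma. Therefore
$$
H_n-H_{n-1}\to H_1-H(x_1\mid\gamma)=\Delta(\mu),
$$
and the claim follows by averaging.
\end{proof}

\section{Stopping times with prescribed distribution}\label{S:stop}

In this section and the next, $\theta$ is a probability measure on $\N$ with infinite support. We construct measures $\mu_L$ with length distribution $\theta$ for which $H_1$ is finite.

\subsection{Digits}
Choose a fully supported probability measure $m$ on $W$ and a map $\chi:W\to\mathbb Z/2\mathbb Z$ which takes each value with probability $\frac12$. For a word $g$, let $m(g)$ be the product of the masses of its letters. Let $\omega=\omega_1\omega_2\cdots$ be an infinite word with independent letters of law $m$, and let $T$ be the shift on infinite words.

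We use the greedy Sidon sequence of Mian--Chowla \cite{MC44}: $d_1=1$, and $d_j$ is the least positive integer which is not of the form $d_r+d_s-d_t$ with $r,s,t<j$. The sequence is increasing and $d_j\leq(j-1)^3+1\leq j^3$. By considering the largest index, one sees that $d_r+d_s=d_t+d_u$ forces $\{r,s\}=\{t,u\}$. Thus the set $D=\{d_1,d_2,\dots\}$ satisfies
\begin{equation}\label{eq:sidon}
|(y+D)\cap(z+D)|\leq1\qquad\text{for }y\neq z.
\end{equation}
For $y\in\N$ and $j\geq1$, define the $j^{th}$ \emph{digit at the site} $y$ as
$$
\eta_{y,j}:=\chi(\omega_{y+d_{2j-1}})+\chi(\omega_{y+d_{2j}})\in\mathbb Z/2\mathbb Z.
$$
The digits at one site involve disjoint pairs of letters, so they are independent fair bits.

\subsection{The stopping rule}
Let $L=2^{s_0}$, where $s_0$ is so large that $8(s+1)^6\leq2^s$ for all $s\geq s_0$. In the next lemma, $q_k(\omega)$ is the probability of stopping after $k$ letters.

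\begin{lemma}\label{lem:rule}
There are functions $q_k(\omega)\geq0$, for $k\in\N$, such that:
\begin{enumerate}
\item $q_k$ depends only on the digits $\eta_{0,j}$ with $d_{2j}\leq k$, and $q_k=\theta(k)$ for $k<L$;
\item $\E q_k=\theta(k)$, and $q_k>0$ everywhere if $\theta(k)>0$;
\item $\sum_kq_k=1$ almost surely, and $\E\big(-\sum_kq_k\log q_k\big)<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s\geq s_0$, define a probability measure $\rho_s$ on $\{2^s,\dots,2^{s+1}-1\}\cup\{\infty\}$ by
$$
\rho_s(k)=\frac{\theta(k)}{\theta([2^s,\infty))},\qquad\rho_s(\infty)=\frac{\theta([2^{s+1},\infty))}{\theta([2^s,\infty))}>0.
$$
Partition $[0,1)$ into at most $2^s+1$ labelled intervals with these lengths.

All auxiliary random choices below are independent of each other and of $\omega$. Let $\zeta_s$ be the uniform point of $[0,1)$ whose first $2s+1$ binary digits are the $\eta_{0,j}$ with $s^2<j\leq(s+1)^2$, the remaining ones being auxiliary fair bits. With probability $1-2^{-s-1}$, let $V_s$ be the label of the interval containing $\zeta_s$; otherwise, let $V_s$ be an auxiliary sample of $\rho_s$. Finally, let $V_*$ be an auxiliary variable which equals $k<L$ with probability $\theta(k)$, and $\infty$ with the remaining probability.

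The variables $V_*,V_{s_0},V_{s_0+1},\dots$ are independent, and $V_s$ has law $\rho_s$. Therefore this sequence almost surely has a finite term, and its first finite term $\tau$ has law $\theta$. Set $q_k(\omega):=\pp(\tau=k\mid\omega)$. Explicitly, $q_k=\theta(k)$ for $k<L$, and for $L\leq2^s\leq k<2^{s+1}$,
$$
q_k=\theta([L,\infty))\,\pp(V_s=k\mid\omega)\prod_{s_0\leq t<s}\pp(V_t=\infty\mid\omega).
$$
This involves only digits with $j\leq(s+1)^2$, for which $d_{2j}\leq8(s+1)^6\leq k$. Also, $\pp(V_t=v\mid\omega)\geq2^{-t-1}\rho_t(v)$ for all $t$ and $v$. This proves everything except the entropy bound.

The word $\omega$ confines $\zeta_s$ to a uniformly distributed dyadic interval of length $2^{-2s-1}$. This interval contains one of the at most $2^s$ division points in its interior with probability at most $2^{-s-1}$. Hence $V_s$ agrees with a function of $\omega$ with probability at least $1-2^{-s}$. Writing $\psi(t)=-t\log t-(1-t)\log(1-t)$, we get from Fano's inequality
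$$
H(V_s\mid\omega)\leq\psi(2^{-s})+2^{-s}\log2^s.
$$
Consequently $H(\tau\mid\omega)\leq H(V_*)+\sum_sH(V_s\mid\omega)<\infty$, as required.
\end{proof}

\subsection{The induced random walk}
Since $q_k$ depends only on the first $k$ letters, we may define
$$
\mu_L(g):=m(g)\,q_{|g|}(g).
$$
By Lemma \ref{lem:rule}(2), this is a probability measure with length distribution $\theta$, and it charges every word whose length is in the support of $\theta$.

Given $\omega$, let $(S_n)$ be the Markov chain on $\N$ which starts at $0$ and jumps from $y$ to $y+k$ with probability $q_k(T^y\omega)$. Put $X_i=S_i-S_{i-1}$ and $g_i=\omega_{S_{i-1}+1}\cdots\omega_{S_i}$. For any words $h_1,\dots,h_n$,
$$
\pp(g_1=h_1,\dots,g_n=h_n)=m(h_1\cdots h_n)\prod_{i=1}^nq_{|h_i|}(h_i)=\prod_{i=1}^n\mu_L(h_i).
$$
Thus $x_n=\omega|_{S_n}$ is the random walk $(\s,\mu_L)$, and the $X_i$ are independent with law $\theta$. The limit word is $\xi=\omega$, so the hitting measure is the Bernoulli measure with marginal $m$. By Lemma \ref{lem:rule}(3), we have $H_1<\infty$, so Lemma \ref{lem:rate} applies to $\mu_L$.

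\section{Two walks along the same infinite word}\label{S:two}

We bound $H_n$ from below by estimating the probability that two conditionally independent walks collide. Second moment arguments of this kind are classical for walks in random environment, see e.g.\ \cite{Bol89}. Here the transition probabilities at different sites are not independent, but we show that a pair of paths does not detect their dependence.

\subsection{The joint law}
Let $(S'_n)$, with steps $X'_j$, be a second copy of the chain $(S_n)$, independent of the first given $\omega$. Call a step \emph{long} if its length is at least $L$. For two sequences $\mathbf k,\mathbf k'\in\N^n$ with partial sums $s_i$ and $s'_j$, set
$$
M(\mathbf k,\mathbf k'):=\{(i,j):k_i\geq L,\ k'_j\geq L,\ s_{i-1}=s'_{j-1}\}.
$$
The long steps of one path start at distinct sites. Hence this set is a \emph{matching}, by which we mean a set $\{(i_1,j_1),\dots,(i_r,j_r)\}$ with $i_1<\dots<i_r$ and $j_1<\dots<j_r$.

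The formula $\vartheta(k,k'):=\E(q_kq_{k'})$ defines a probability measure on $\N^2$. For a matching $M$, let $\q_M$ be the law on $\N^n\times\N^n$ under which the pairs of coordinates matched by $M$ have law $\vartheta$, the unmatched coordinates have law $\theta$, and all these are independent.

\begin{lemma}\label{lem:pair}
If $M(\mathbf k,\mathbf k')=M$, then
$$
\pp\big((X_1,\dots,X_n)=\mathbf k,\ (X'_1,\dots,X'_n)=\mathbf k'\big)=\q_M(\mathbf k,\mathbf k').
$$
\end{lemma}

\begin{proof}
The left-hand side equals
\begin{equation}\label{eq:pair}
\E\Big(\prod_{i=1}^nq_{k_i}(T^{s_{i-1}}\omega)\prod_{j=1}^nq_{k'_j}(T^{s'_{j-1}}\omega)\Big).
\end{equation}
A step of length $k<L$ contributes the constant $\theta(k)$. Let $\mathcal Y$ be the set of sites where a long step of either path starts. For $y\in\mathcal Y$, let $\ell_y$ be the greatest length of a step starting at $y$, and let $J_y=(y,y+\ell_y]$. The steps of one path cover disjoint intervals, so \emph{no integer belongs to three of the intervals $J_y$}.

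The factors of \eqref{eq:pair} coming from long steps at $y$ depend only on the digits $\eta_{y,j}$ with $d_{2j}\leq\ell_y$, and these involve only positions in $(y+D)\cap J_y$. We claim that all these digits, as $y$ ranges over $\mathcal Y$, are independent. They are linear forms over $\mathbb Z/2\mathbb Z$ in the independent fair bits $\chi(\omega_t)$, so it is enough to prove that they are linearly independent.

Suppose that a non-empty family of them has sum zero. Choose a digit of the family whose site $y$ is largest, and let $t<t'$ be the two positions it involves. Each of these must be involved in another digit of the family. Let $z$ and $z'$ be the sites of such digits, for $t$ and $t'$ respectively. Digits at one site involve disjoint positions, so $z,z'<y$, and then $z\neq z'$ by \eqref{eq:sidon}. Since $z'<y<t<t'$ and $t'\in J_{z'}$, we have $t\in J_{z'}$. Thus $t\in J_y\cap J_z\cap J_{z'}$, a contradiction.

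It follows that \eqref{eq:pair} factors over the sites in $\mathcal Y$. A site with one long step, of length $k$, contributes $\theta(k)$. A site with two long steps, of lengths $k$ and $k'$, contributes $\vartheta(k,k')$.
\end{proof}

\subsection{The collision estimate}
Fix $0<a<\lh(\theta)$ and $0<\alpha<\frac14$. Almost surely, $\sup_l e^{al}\theta^{\star l}(S_l)$ is finite. Call an index $i\geq1$ \emph{good} if
$$
\theta^{\star l}(X_i+\dots+X_{i+l-1})\leq Ce^{-al}\qquad\text{for all }l\geq1,
$$
and \emph{bad} otherwise. We choose $C\geq1$ so that the probability of being bad is less than $\alpha$. Note that $C$ depends on $\theta$, $a$ and $\alpha$, but not on $L$.

Next fix $0<\eps<\frac14$, and suppose $L$ is so large that $\theta([L,\infty))<\eps$. Let $G_n$ be the event that at most $\alpha n$ of the indices $1,\dots,n$ are bad, and at most $\eps n-1$ of the steps $X_1,\dots,X_n$ are long. It depends only on the first chain, and $\pp(G_n)\to1$ by the ergodic theorem.

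\begin{proposition}\label{pro:collision}
Let $b:=a(1-\alpha-\eps)-\eps\log C-3\psi(\eps)$. Then
$$
\pp\big(G_n\cap\{S_n=S'_n\}\big)\leq e^{-bn}.
$$
\end{proposition}

\begin{proof}
Given a matching $M=\{(i_1,j_1),\dots,(i_r,j_r)\}$, put $i_0=0$, $i_{r+1}=n+1$, and
$$
K_t:=\{i:i_t<i<i_{t+1}\},\qquad0\leq t\leq r.
$$
A \emph{pattern} $\pi$ consists of a matching $M$ with $r+1\leq\eps n$, together with a possibly empty final segment $I_t$ of each $K_t$, such that
$$
\sum_t|I_t|\geq(1-\alpha-\eps)n.
$$
A pattern is determined by three subsets of $\{1,\dots,n\}$ of size at most $\eps n$: the indices $i_1,\dots,i_r$, the indices $j_1,\dots,j_r$, and the least elements of the non-empty $I_t$. So there are at most $e^{3n\psi(\eps)}$ patterns.

Write $X(I)=\sum_{i\in I}X_i$. Let $E_\pi$ be the event that the matching defined by the first $n$ steps of the two chains is $M$, that $S_n=S'_n$, and that
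\begin{equation}\label{eq:small}
\theta^{\star|I_t|}(X(I_t))\leq Ce^{-a|I_t|}\qquad\text{whenever }I_t\neq\emptyset.
\end{equation}
The events $E_\pi$ cover $G_n\cap\{S_n=S'_n\}$. Indeed, take $M$ to be the matching of the two chains, and let $I_t$ begin at the first good index of $K_t$, with $I_t=\emptyset$ if there is none. Then \eqref{eq:small} holds, and each index outside $\bigcup_tI_t$ is either bad or one of $i_1,\dots,i_r$.

The event $E_\pi$ depends only on the first $n$ steps of the two chains, so $\pp(E_\pi)=\q_M(E_\pi)$ by Lemma \ref{lem:pair}. Under $\q_M$, condition on all the $X'_j$ and on the $X_i$ with $i\notin\bigcup_tI_t$. The remaining coordinates are unmatched, so the sums $X(I_t)$ are conditionally independent, with laws $\theta^{\star|I_t|}$. On $E_\pi$ we have $S_0=0$, $S_n=S'_n$, and
$$
S_{i_t-1}=S'_{j_t-1},\qquad S_{i_t}=S'_{j_t-1}+X_{i_t}\qquad(1\leq t\leq r).
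$$
These equations express each $X(K_t)=S_{i_{t+1}-1}-S_{i_t}$, and hence each $X(I_t)$, in terms of the conditioned variables. If the resulting values violate \eqref{eq:small}, the conditional probability of $E_\pi$ is zero. Otherwise, it is at most $\prod_tCe^{-a|I_t|}$. Therefore
$$
\pp(E_\pi)\leq C^{\eps n}e^{-a(1-\alpha-\eps)n},
$$
and we conclude by summing over all patterns.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:var}]
The upper bound is Proposition \ref{pro:upper}. If $\lh(\theta)=0$, the measure $\mu(g)=\theta(|g|)m(g)$ has the required properties. Assume that $\lh(\theta)>0$. Then $\theta$ has infinite support by Lemma \ref{lem:elem}(2), and we show that $\Delta(\mu_L)\to\lh(\theta)$ as $L\to\infty$.

Let $a,\alpha,C,\eps,L$ and $b$ be as above. The two chains are independent given $\omega=\xi$, so
$$
\E\big(\mathbf 1_{G_n}\,p_n^\xi(x_n)\big)=\pp\big(G_n\cap\{S_n=S'_n\}\big)\leq e^{-bn}.
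$$
By Markov's inequality, the non-negative variable $-\log p_n^\xi(x_n)$ is at least $bn-\log n$ with probability at least $\pp(G_n)-\frac1n$, which tends to $1$. By Lemma \ref{lem:rate}, $\Delta(\mu_L)=\lim_nH_n/n\geq b$. Thus
$$
\liminf_{L\to\infty}\Delta(\mu_L)\geq a(1-\alpha-\eps)-\eps\log C-3\psi(\eps).
$$
Since $C$ does not depend on $\eps$, we may let $\eps\to0$, then $\alpha\to0$, and finally $a\uparrow\lh(\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
Combine Theorem \ref{thm:var} with Lemma \ref{lem:gap}. If $\theta(1)>0$, the measures $\mu_L$ charge all letters, so they are generating.
\end{proof}

\subsection{A remark on individual measures}
The length distribution alone can never force the identification to fail. Indeed, for $\mu_\infty(g)=\theta(|g|)m(g)$ the lengths $|x_n|$ are independent of $\xi$. By the Hewitt--Savage law, each tail event then has probability $0$ or $1$ given $\xi$, so $\Delta(\mu_\infty)=0$. The measures $\mu_L$ have the same length distribution and the same hitting measure as $\mu_\infty$, and they agree with it on all words of length less than $L$. Nevertheless, their entropy gaps tend to the largest possible value $\lh(\theta)$.

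\section{Second criterion: the masses of the step distribution}\label{S:info}

We now locate the position of the walk along $\xi$ by counting how many times the measure of the cylinder $[\xi|_k]$ has been halved. The count is similar to that of light edges in the heavy path decomposition of a tree \cite{ST83}.

\begin{proof}[Proof of Theorem \ref{thm:info}]
If all elements of the support of $\mu$ commute, then the Poisson boundary is trivial and $\Delta(\mu)=0$. Otherwise, choose $g,h$ in the support such that $u=gh$ and $v=hg$ are distinct, and let $r=|u|=|v|$. Call $k\in\N$ a \emph{drop} of $\xi$ if
$$
\la([\xi|_{k+r}])\leq\tfrac12\la([\xi|_k]).
$$
Fix $a>\kappa(Z_\mu)$, and set
$$
A_n(\xi):=\big\{\xi|_k\ :\ k\text{ is a drop of }\xi,\ \ \la([\xi|_k])\geq\exp(-e^{an})\big\}.
$$
If $k$ is the $j^{th}$ drop in its residue class modulo $r$, then $\la([\xi|_k])\leq2^{1-j}$. Hence $|A_n(\xi)|\leq r(1+e^{an}/\log2)$.

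By the choice of $a$, almost surely infinitely many of the events
$$
E_n:=\Big\{-\sum_{i=1}^n\log\mu(g_i)\leq e^{an}\Big\}
$$
occur. On $E_n$ we have $\la([x_n])\geq\mu(g_1)\cdots\mu(g_n)\geq\exp(-e^{an})$. The cylinders $[x_nu]$ and $[x_nv]$ are disjoint subsets of $[x_n]$, so one of them has measure at most $\frac12\la([x_n])$. Given $\F_n$, the word $\xi$ lies in that cylinder with probability at least $\mu(g)\mu(h)$, and in that case $|x_n|$ is a drop. Lemma \ref{lem:count} now gives $\Delta(\mu)\leq a$, whence $\Delta(\mu)\leq\kappa(Z_\mu)$. Under \eqref{eq:loglog}, we have $\kappa(Z_\mu)=0$ by Lemma \ref{lem:elem}(4).

For the converse, let $0\leq a<\kappa(Y)$ and choose $0<\rho<1$ with $\rho\,\kappa(Y)>a$. Using a coin independent of $Y$, let $N=1+\lfloor Y/4\rfloor$ with probability $\rho$, and $N=1$ otherwise. Among $n$ independent copies of $N$, the number of those of the first kind is almost surely $\rho n+o(n)$, and it runs through all positive integers as $n$ grows. It follows that $\kappa(N)=\rho\,\kappa(Y)$.

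Let $\theta$ be the law of a uniform point of $\{1,\dots,N\}$. Then $\theta(1)>0$, and $\lh(\theta)=\kappa(N)>a$ by Lemma \ref{lem:elem}(3). Theorem \ref{thm:var} provides a generating measure $\mu$ in rank $2$ with length distribution $\theta$ and $\Delta(\mu)>a$. There are at most $2^{t/2+1}$ words of length at most $t/2$, so for $t\geq4$,
$$
\pp(Z_\mu>t)\leq\pp(N>t/2)+2^{t/2+1}e^{-t}\leq\rho\,\pp(Y>t)+2e^{-t/2}.
$$
Since $\kappa(Y)>0$, Lemma \ref{lem:elem}(4) shows that $\pp(Y>t)\log t\to\infty$. Hence the right-hand side is at most $\pp(Y>t)$ for large $t$.
\end{proof}

\section{Third criterion: occurrences of a word}\label{S:w}

As in \cite{FT19}, we use the occurrences of $w$ as markers along the limit word.

\begin{proof}[Proof of Theorem \ref{thm:w}]
By assumption, there are words $u,v$ and an integer $r\geq1$ such that $c:=\mu^{\star r}(uwv)>0$. Fix $a>\lh(\theta_w)$, and set
$$
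C_n:=c_w(g_1)+\dots+c_w(g_n),\qquad E_n:=\{C_n\in B_n(\theta_w,a)\}.
$$
Almost surely, infinitely many $E_n$ occur.

Number the occurrences of $w$ in $\xi$ in the order of their starting positions. Given $\F_n$, the word $x_nuw$ is a prefix of $\xi$ with probability at least $c$. In that case, let $j$ be the number of the occurrence of $w$ which ends this prefix. An earlier occurrence either lies inside one of $g_1,\dots,g_n$, or starts within the last $|w|-1$ letters of one of them, or starts in $u$. Thus
$$
1\leq j-C_n\leq n|w|+|u|+1.
$$
On $E_n$, this confines $j$ to a deterministic set with at most $(n|w|+|u|+1)e^{an}$ elements. Let $A_n(\xi)$ consist of the prefixes $x$ of $\xi$ such that $xuw$ is a prefix of $\xi$ whose final occurrence of $w$ has its number in this set. Each number corresponds to at most one $x$, so Lemma \ref{lem:count} applies and gives $\Delta(\mu)\leq a$. This proves the first statement. Its hypothesis is satisfied whenever $\theta_w\neq\delta_0$, so it also gives the upper bound in the second.

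For the lower bound, choose a letter $z$ such that $w$ is not a power of $z$. Define a homomorphism $\phi$ from the free semigroup on $\{0,1\}$ to $\s$ by
$$
\phi(0)=wz^{|w|},\qquad\phi(1)=wz^{|w|+1}.
$$
An occurrence of $w$ in $\phi(g)$ meets at most one of the $|g|$ displayed copies of $w$. It contains as many letters different from $z$ as $w$ does, so it contains all such letters of one displayed copy. Comparing the position of the first of these letters, we see that it coincides with that copy. Hence $c_w(\phi(g))=|g|$. Moreover, $\phi$ is injective on both finite and infinite words, since a word is recovered from the lengths of the gaps that follow the occurrences of $w$ in its image.

Therefore, if $\mu$ is a measure in rank $2$ with length distribution $\theta$, then $\phi_\star\mu$ has $\theta_w=\theta$. The map $\phi$ preserves the $\sigma$--algebras generated by the first step, by the limit word and by the tail, so $\Delta(\phi_\star\mu)=\Delta(\mu)$. The conclusion follows from Theorem \ref{thm:var}.
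\end{proof}

\end{document}
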